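\documentclass[a4paper,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bl}{\boldsymbol{\ell}}
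\newcommand{\hL}{\widehat{L}}

\title{Automatic winning shifts and addability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The winning shift $W(X)$ of a subshift $X$ records the winnable instances of a word-building game on $X$. Peltomäki
and Salo proved that a finite automaton accepts a coding of $W(X)$ when $X$ is generated by an $\cS$-automatic word,
provided that addition in the numeration system $\cS$ is rational and that the word has sublinear factor complexity.

We show that the second hypothesis can be removed, which answers a question of theirs, and that the first is necessary
apart from a degenerate case. Precisely, let $\cS$ be any abstract numeration system with rational order. Then the
winning shifts of all $\cS$-automatic words are $\cS$-codable if and only if addition in $\cS$ is rational or the
language of $\cS$ is slender. If the language grows exponentially and addition is not rational, then codability fails
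already for a binary word with at most $2n$ factors of length $n$. The characterization is false without the
assumption on the order.

\medskip
\noindent{\footnotesize\emph{Keywords}: winning shift, abstract numeration system, automatic sequence, factor
complexity, synchronous relation, Pisot number}
\end{abstract}

\section{Introduction}
Fix a set $X$ of words of length $n$ and a \emph{choice sequence} $\alpha_1 \dotsm \alpha_n$ of nonnegative integers.
Two players write a word together. To produce its $j$th letter, Alice offers $\alpha_j + 1$ different letters and Bob
selects one of them. Alice wants the finished word to lie in $X$, and the \emph{winning set} $W(X)$ collects the choice
sequences for which she can force this. For instance, $W(\{01, 10, 11\}) = \{00, 01, 10\}$: Alice wins as soon as she
gets to dictate one letter. If $X$ is a subshift and the game goes on forever, then $W(X)$ is again a subshift, the
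\emph{winning shift} of $X$.

Winning shifts go back to Salo and Törmä \cite{ST}, and Peltomäki and Salo described them for marked uniform
substitutions in \cite{PSmarked}. In \cite{PS}, the latter authors turned to automatic words. They call a subshift
$\cS$-codable if its words have bounded sums and a finite automaton recognizes the positions of their nonzero letters,
written in the abstract numeration system $\cS$. Their main theorem says that the winning shift of an $\cS$-automatic
word is $\cS$-codable under two hypotheses: $\cS$ is addable, that is, its addition relation is rational, and the word
has sublinear factor complexity. They ask whether addability alone bounds the sums \cite[Question~10.1]{PS}. They also
leave open what happens without addition, for example in Parry and Dumont-Thomas numeration systems.

This paper determines exactly when the conclusion of that theorem holds. We first show that in an addable system every
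automatic word has sublinear factor complexity (Theorem~\ref{thm:linear}). This was known for integer bases by Cobham
\cite{Cobham} and for Parry systems, addable or not, by Massuir, Peltomäki, and Rigo \cite{MPR}. Hence the complexity
hypothesis is superfluous and the question has a positive answer: the sums are always bounded.

Our main result, Theorem~\ref{thm:main}, adds the converse. Suppose that the order of $\cS$ is rational. This covers
all addable systems and all regular languages under the radix order. Then \emph{the winning shift of every
$\cS$-automatic word is $\cS$-codable if and only if $\cS$ is addable or its language has boundedly many words of each
length}. In the second case all automatic words are ultimately periodic. When the language grows exponentially and
$\cS$ is not addable, the counterexample has at most $2n$ factors of length $n$, and the words of its winning shift have
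sum at most $2$. So the theorem of \cite{PS} fails in every such system, even with its complexity hypothesis. We also
show that the assumption on the order cannot be dropped.

The converse is proved in three steps. The winning shifts of very sparse words let an automaton perform certain
translations $a \mapsto a + t_k$ (Section~\ref{sec:sparse}). These translations allow us to replace the order of $\cS$
by a radix order (Section~\ref{sec:radix}). This step is needed because rational orders can be much more complicated
than radix orders, as the examples of Bárány \cite{Barany} show. Its proof uses rectangles in the manner of
communication complexity \cite{KuNi}. Finally, the translations force a Pisot condition, from which addability follows
(Section~\ref{sec:pisot}). Necessity of the Pisot property has classical precedents for real bases in the work of
Schmidt \cite{Schmidt} and of Berend and Frougny \cite{BF}. The passage from a Pisot condition to an automaton for
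addition adapts the argument of Frougny \cite{Frougny92}, Bruyère and Hansel \cite{BH}, and Carton, Couvreur,
Delacourt, and Ollinger \cite{CCDO}.

\section{Preliminaries}

\subsection{Numeration Systems and Codable Sets}
We follow the terminology of \cite{PS}. We have $0 \in \N$, and infinite words are indexed from $0$. The number of
factors of length $n$ of $\bx$ is $\rho_{\bx}(n)$, and $\bx$ has \emph{sublinear factor complexity} if
$\rho_{\bx}(n) = \Oh(n)$. A factor is \emph{right special} if it is followed in $\bx$ by at least two different
letters. The subshift \emph{generated} by $\bx$ is its orbit closure. We write $a_k \asymp b_k$ if $a_k = \Oh(b_k)$ and
$b_k = \Oh(a_k)$ as $k \to \infty$.

An \emph{abstract numeration system} (ANS) $\cS = (L, \prec)$ consists of an infinite language $L$ over a finite
alphabet $\Sigma$ and a total order of type $\omega$ on $L$. The increasing bijection $\N \to L$ is $\rep$, and its
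inverse is $\val$. If $L$ is regular and $\prec$ is the radix order (first by length, then lexicographically), then we
call $\cS$ a \emph{radix ANS}. These are the systems of Lecomte and Rigo \cite{LR}. We call $\cS$ \emph{slender} if $L$
has boundedly many words of each length.

Automata read tuples of words from left to right, after the words have been padded on the left to a common length with
a new letter $\#$. We let them accept every such padding. Put $\Gamma = \Sigma \cup \{\#\}$ and $\hL = \#^* L$, and
extend $\val$ to $\hL$ by ignoring the padding. A subset of $\N^d$ is \emph{$\cS$-recognizable} if a finite automaton
accepts exactly the representations of its elements. The ANS is \emph{regular}, \emph{comparable}, or \emph{addable} if
respectively $\N$, the relation $a \leq b$, or the relation $a + b = c$ is $\cS$-recognizable. Addable systems are
comparable and comparable systems are regular \cite[Lemma~3.3]{PS}. Every radix ANS is comparable. A word $\bx$ is
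\emph{$\cS$-automatic} if a finite automaton with output computes $\bx[n]$ from $\rep(n)$.

If the letters of $\mathbf{y} \in \N^\N$ have finite sum $d$, then $\nu(\mathbf{y}) \in \N^d$ is the nondecreasing tuple
in which each $i$ appears $\mathbf{y}[i]$ times. A set $Y \subseteq \N^\N$ is \emph{weakly $\cS$-codable} if for each
$d$ the tuples $\nu(\mathbf{y})$ of the words $\mathbf{y} \in Y$ of sum $d$ form an $\cS$-recognizable set. It is
\emph{$\cS$-codable} if moreover the sums of all its words are bounded. The least bound is the \emph{coding dimension}.

\begin{theorem}[{\cite[Thm.~6.2]{PS}}]\label{thm:PS}
  If $\cS$ is addable and $X$ is generated by an $\cS$-automatic word with sublinear factor complexity, then $W(X)$ is
  $\cS$-codable.
\end{theorem}

Let $P_{11}(Y)$ be the set of pairs $(a, b)$ with $a < b$ and $0^a 1 0^{b-a-1} 1 0^\omega \in Y$. It is
$\cS$-recognizable when $Y$ is weakly $\cS$-codable. Let $X$ be generated by $\bx$. By the rules of the game,
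$(a,b) \in P_{11}(W(X))$ if and only if $\bx$ has two different right special factors of length $b$ whose longest
common prefix has length $a$. More generally, suppose that a word of $W(X)$ has a nonzero letter at position $b$ and $i$
nonzero letters before it. Then $\bx$ has at least $2^i$ right special factors of length $b$.

\subsection{Synchronous Relations}
We need relations whose arguments are words, numbers $n$ (written as $\rep(n)$), and lengths $k$ (written as $1^k$).
Such a relation is \emph{synchronous} if a finite automaton accepts it in the above sense. A function
$\Delta^* \to \N$, where $\Delta$ is a finite alphabet, is \emph{synchronized} if its graph is synchronous. Partial
functions are extended by the value $0$. A sequence $(t_k)$ is synchronized if $1^k \mapsto t_k$ is.

We use the following known results.
\begin{enumerate}[(F1)]
  \item A relation that is first-order definable from synchronous relations is synchronous \cite{KhNe,BG}.
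  \item If a synchronous relation relates each tuple $(w_1, \ldots, w_d)$ to finitely many words $v$, then these
        satisfy $|v| \leq \max_i |w_i| + C$ for a constant $C$ \cite{KhNe,BG}.
  \item Let $z_k$ count the words of length $k$ in a regular language. There is $p \geq 1$ such that, on each residue
        class modulo $p$, either $z_k$ is eventually $0$ or $z_k = H(k)\beta^k + \Oh(\gamma^k)$. Here the nonzero real
        polynomial $H$, the algebraic number $\beta \geq 1$, and $\gamma \in (0, \beta)$ depend on the class
        \cite[Thm.~V.3]{FS}. In particular, if $z_k = \Oh(\alpha^k)$ with $\alpha > 1$, then $z_k/\alpha^k$ differs from
        a periodic sequence by an exponentially small term.
  \item A finitely generated monoid of matrices over $\Q$ is finite if each of its elements has finitely many powers
        \cite{MZ}.
\end{enumerate}

For the rest of this section, $\cS$ is comparable. Write $\|n\| = |\rep(n)|$. Let $N_k$ be the number of integers $n$
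with $\|n\| \leq k$, and let $m_k$ be the largest of them, or $0$ if there is none.

\begin{lemma}\label{lem:growth}
  \begin{enumerate}[(i)]
    \item There is a constant $c$ such that $a \leq n$ implies $\|a\| \leq \|n\| + c$.
    \item The sequence $(m_k)$ is synchronized, and $m_k \asymp N_k \asymp k^\kappa \beta^k$ for some $\kappa \in \N$
          and some algebraic $\beta \geq 1$. Along the multiples of some $p$, we have
          $m_k + 1 = H(k)\beta^k + \Oh(\gamma^k)$ with $\deg H = \kappa$ and $\gamma < \beta$.
    \item The ANS $\cS$ is slender if and only if $\beta = \kappa = 1$.
    \item For each synchronized sequence $(t_k)$, there is $C$ such that every term satisfies $t_k \leq C$ or
          $m_k/C \leq t_k \leq C m_k$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Claim (i) is (F2) applied to the order. The sequence $(m_k)$ is synchronized by (F1). For large $k$, the number
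  $m_k + 1$ counts the words of length $k + c$ in the regular language $\{w \in \hL : \val(w) \leq m_{|w|-c}\}$, so (F3)
  applies to it. As $(m_k)$ is nondecreasing, $\beta$ and $\deg H$ are the same on all residue classes. Now (ii) follows
  from $m_{k-c} + 1 \leq N_k \leq m_k + 1$. By (F3), the language $L$ is slender exactly when $N_k = \Oh(k)$. Since $L$
  is infinite, this gives (iii).

  In (iv), we have $t_k = \Oh(m_k)$ by (F2). Let an automaton with $q$ states accept the graph of the sequence. If
  $q \leq \|t_k\| \leq k - q$, then we can add $q!$ letters to the input $(1^k, \rep(t_k))$ by pumping either within its
  first $q$ letters or within its last $q$ letters. This gives two different values for $t_{k+q!}$. Hence
  $\|t_k\| < q$ or $\|t_k\| > k - q$. For large $k$, the second case gives $t_k > m_{k-q-c}$ by (i).
\end{proof}

The symbols $c$, $\beta$, and $\kappa$ keep this meaning throughout. We call $\cS$ \emph{exponential} if $\beta > 1$.
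The next lemma is a form of a standard fact on rational series; see \cite[Ch.~9]{BR}.

\begin{lemma}\label{lem:pump}
  Let $h\colon \Delta^* \to \Z$ be an integer linear combination of synchronized functions. If $h$ is bounded, then its
  level sets are regular. Otherwise $h$ is unbounded on $xy^*z$ for some words $x$, $y$, $z$.
\end{lemma}
\begin{proof}
  If $f$ is synchronized, then $f(w)$ counts the $n$ with $n < f(w)$, and these satisfy $\|n\| \leq |w| + C$. So $f(w)$
  counts accepting paths in an automaton, with the first $C$ steps absorbed into the initial weights. Therefore
  $h(w) = \mathbf{a} A(w) \mathbf{b}$, where $A$ is a morphism into integer matrices and $\mathbf{a}$, $\mathbf{b}$ are
  integer vectors. Reducing modulo a large integer proves the first claim.

  Now take such a representation over $\Q$ of least dimension. Then the vectors $\mathbf{a} A(x)$ span all rows and the
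  vectors $A(z)\mathbf{b}$ span all columns. If $h$ takes finitely many values on each set $xy^*z$, then each $A(y)$ has
  finitely many powers. By (F4), the function $h$ is then bounded.
\end{proof}

\section{Winning Shifts in Addable and Slender Numeration Systems}
In this section, we prove the two sufficient conditions for codability.

\begin{theorem}\label{thm:linear}
  Let $\cS$ be an addable ANS and $\bx$ an $\cS$-automatic word. Then $\bx$ has sublinear factor complexity, and the
  winning shift of the subshift generated by $\bx$ is $\cS$-codable.
\end{theorem}
\begin{proof}
  Let $n$ be large and $k = \max_{a < n} \|a\|$. Lemma~\ref{lem:growth}(i) gives $m_{k-c-1} < n$, so $m_k = \Oh(n)$. For
  each letter $b$, fix a deterministic automaton for the relation $\bx[i + a] = b$ between $i$ and $a$. Write a padded
  representation of $i$ as $uv$ with $|v| = k$. The representation of every $a < n$, padded to the same length, begins
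  with $\#^{|u|}$. Hence the factor $\bx[i] \dotsm \bx[i+n-1]$ is determined by $v$ and by the states that our automata
  reach on $(u, \#^{|u|})$.

  If an automaton with $q$ states accepts $\hL$, then $v$ is a suffix of a word of $\hL$ of length $k + q$. So there are
  at most $N_{k+q} = \Oh(m_k) = \Oh(n)$ possibilities for $v$, and $\rho_{\bx}(n) = \Oh(n)$. The second claim now follows
  from Theorem~\ref{thm:PS}.
\end{proof}

\begin{proposition}\label{prp:slender}
  Let $\cS$ be a comparable slender ANS. Then every $\cS$-automatic word is ultimately periodic and has an
  $\cS$-codable winning shift.
\end{proposition}
\begin{proof}
  Let $\bx$ be $\cS$-automatic, and let $w_k$ be its factor on the positions $n$ with $m_k < n \leq m_{k+1}$. These
  positions satisfy $k < \|n\| \leq k + 1 + c$, so $|w_k|$ is bounded. For each word $w$, the language
  $\{1^k : w_k = w\}$ is regular by (F1). Thus $(w_k)$ is ultimately periodic, and so is $\bx$. Then $\bx$ has finitely
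  many right special factors, and its winning shift is a finite set of words of finite sum.
\end{proof}

\section{Winning Shifts of Sparse Words}\label{sec:sparse}
We now start on the converse. In this section, we read off translations from the winning shifts of certain binary
words.

Let $E = \{e_0 < e_1 < \dotsb\}$ be an infinite subset of $\N$. Its \emph{gaps} are $g_i = e_{i+1} - e_i$ for
$i \geq 0$, and we also set $g_{-1} = e_0 + 1$. Let $X_E$ be the subshift generated by the characteristic word of $E$,
and put $\cP_E = P_{11}(W(X_E))$. In a regular ANS, this word is automatic exactly when $E$ is recognizable.

\begin{lemma}\label{lem:gaps}
  Suppose that $g_0 < g_1 < \dotsb$. Then the right special factors of the characteristic word of $E$ are the words
  $0^b$ with $b \geq 0$ and the words $0^s 1 0^{g_i - 1}$ with $i \geq 0$ and $0 \leq s < g_{i-1}$. Moreover,
  \begin{equation*}
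    \cP_E = \{(s, s + g_i) : i \geq 0, \ 0 \leq s < g_{i-1}\}.
  \end{equation*}
\end{lemma}
\begin{proof}
  A factor containing two letters $1$ occurs only once, so it is not right special. All words $0^b$ and $0^s 1 0^t$
  occur, since the gaps tend to infinity. The word $0^s 1 0^t 1$ occurs exactly when $t + 1 = g_i$ and $s < g_{i-1}$ for
  some $i \geq 0$. This proves the first claim. Two different right special factors of the same length first differ at
  a position $s$ where one of them has its letter $1$, and that one is some $0^s 1 0^{g_i-1}$. Conversely, the word
  $0^s 1 0^{g_i-1}$ first differs from $0^{s+g_i}$ at position $s$.
\end{proof}

\begin{proposition}\label{prp:polynomial}
  Let $\cS$ be a comparable ANS that is not exponential. If $E$ has strictly increasing gaps, then $\cP_E$ is not
  $\cS$-recognizable. If $\cS$ is not slender, then some such $E$ is $\cS$-recognizable.
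\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:gaps}, for each $s > e_0$ there is a least $b$ with $(s, b) \in \cP_E$, and it satisfies $b > 2s$.
  If $\cP_E$ is recognizable, then (F2) applies to the function $s \mapsto b$. Taking $s = m_k$, we get
  $m_{k+C} > 2m_k$ for a constant $C$ and all large $k$. This is impossible when $\beta = 1$.

  If $\cS$ is not slender, then $\kappa \geq 2$. By Lemma~\ref{lem:growth}(ii), the second differences of $(m_{pk})_k$
  are eventually positive. So we may take $E = \{m_{pk} : k \geq k_0\}$ with $k_0$ large.
\end{proof}

It remains to treat exponential systems, where we use the following sets.

\begin{definition}
  The set $E$ is \emph{lacunary} if $e_0 \geq 1$ and $e_{i+1} \geq 3e_i$ for all $i$. An ANS $\cS$ has \emph{property
  (L)} if it is comparable and exponential and $\cP_E$ is $\cS$-recognizable for every $\cS$-recognizable lacunary set
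  $E$.
\end{definition}

\begin{lemma}\label{lem:lacunary}
  Let $E$ be lacunary. If $s \leq e_i/2$, then $s + e_{i+1} - e_i$ is the unique $b$ such that $e_i < b \leq e_{i+1}$
  and $(s, b) \in \cP_E$. The characteristic word of $E$ has at most $2n$ factors of each length $n \geq 1$, and
  $W(X_E)$ has coding dimension $2$.
\end{lemma}
\begin{proof}
  We have $2e_i \leq g_i < e_{i+1}$, so the gaps increase strictly and Lemma~\ref{lem:gaps} applies. We also have
  $e_i/2 < g_{i-1} \leq e_i + 1$. Hence $e_i < s + g_i \leq e_{i+1}$ whenever $s < g_{i-1}$, and the first claim follows.
  The same inequalities show that there are at most two right special factors of each length. This gives the bound $2n$
  and shows that the sums in $W(X_E)$ are at most $2$. The sum $2$ occurs because $\cP_E \neq \emptyset$.
\end{proof}

\begin{proposition}\label{prp:translation}
  Suppose that $\cS$ has property (L). For every synchronized sequence $(t_k)$ and every $r \in \N$, the relation
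  $\{(1^k, a, a + t_k) : k \in \N, \ a \leq m_{k+r}\}$ is synchronous.
\end{proposition}
\begin{proof}
  Each $k$ contributes finitely many triples, so we only need to consider large $k$. Choose $r' \geq r$ such that
  $m_{k+r} + t_k \leq m_{k+r'}$. Then choose $r''$ such that $A_k = m_{k+r''}$ satisfies $A_k \geq 2m_{k+r'}$.

  We claim that if $(B_k)$ is synchronized and $B_k \geq 3A_k$ for large $k$, then the relation
  \begin{equation*}
    \{(1^k, a, a + B_k - A_k) : k \text{ large}, \ a \leq m_{k+r'}\}
  \end{equation*}
  is synchronous. Indeed, $B_k = \Oh(m_k)$, so there is $p$ with $A_{k+p} \geq 3B_k$ for large $k$. Let $k$ run through
  the large members of one residue class modulo $p$. The numbers $A_k$ and $B_k$ then form a recognizable lacunary set
  $E$. By Lemma~\ref{lem:lacunary}, the number $a + B_k - A_k$ is the unique $b$ with $A_k < b \leq B_k$ and
  $(a, b) \in \cP_E$. The claim follows from (F1) by taking the union over the residue classes.

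  Apply the claim to a shift $(B_k)$ of $(m_k)$ with $B_k \geq 4A_k$, and put $G_k = B_k - A_k$. Substituting $a = 0$
  and $a = t_k$ shows that $(G_k)$ and $(G_k + t_k)$ are synchronized. Both are at least $3A_k$, so the claim applies to
  them too. For $a \leq m_{k+r}$, the number $a + t_k$ is the unique $b \leq m_{k+r'}$ such that
  \begin{equation*}
    b + (G_k - A_k) = a + (G_k + t_k - A_k).
  \end{equation*}
  This is a first-order definition from synchronous relations.
\end{proof}

\begin{lemma}\label{lem:small}
  Suppose that $\cS$ has property (L), and let $h\colon \Delta^* \to \Z$ be an integer linear combination of
  synchronized functions.
  \begin{enumerate}[(i)]
    \item If $\Delta = \{1\}$, then $|h|$ is synchronized.
    \item If $h(w) = o(m_{|w|})$ as $|w| \to \infty$, then $h$ is bounded.
    \item We have $\kappa = 0$, that is, $m_k \asymp N_k \asymp \beta^k$.
  \end{enumerate}
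\end{lemma}
\begin{proof}
  Two synchronized sequences are eventually at most $m_{k+r}$ for some $r$. So their sum and their absolute difference
  are definable from the relations of Proposition~\ref{prp:translation}. This proves (i).

  If $h$ is unbounded, then by Lemma~\ref{lem:pump} it is unbounded on some $xy^*z$. The partial map sending $1^k$ to
  the word of length $k$ in $xy^*z$ has a synchronous graph. By (i), its composition with $|h|$ is an unbounded
  synchronized sequence. By Lemma~\ref{lem:growth}(iv), this sequence is not $o(m_k)$. This proves (ii).

  For (iii), take $p$ and $H$ from Lemma~\ref{lem:growth}(ii), and let $P = \sum_i P_i X^i \in \Z[X]$ be an irreducible
  polynomial with root $\beta^p$. Suppose that $\kappa \geq 1$. Along the multiples $k$ of $p$, we have
  \begin{equation*}
    \sum_i P_i m_{k+ip} = \beta^k \bigl(p\beta^p P'(\beta^p) H'(k) + o(k^{\kappa-1})\bigr).
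  \end{equation*}
  Since $P'(\beta^p) \neq 0$, this is unbounded and $o(m_k)$, contrary to (ii).
\end{proof}

\section{Reduction to the Radix Order}\label{sec:radix}
Throughout this section, $\cS$ has property (L). We construct a radix ANS with the same recognizable relations.

Two numbers lie in the same \emph{block of level $j$} if their padded representations differ only in the last $j$
letters. Such a block has at most $|\Gamma|^j$ elements, and a block of level $j+1$ is a union of at most $|\Gamma|$
blocks of level $j$.

\begin{definition}
  For $v, v' \in \Gamma^j$, write $v \approx v'$ if the sets $\{u : uv \in \hL\}$ and $\{u : uv' \in \hL\}$ are equal
  and $\val(uv) - \val(uv')$ is bounded as $u$ ranges over this set.
\end{definition}

This is an equivalence relation, and $v \approx v'$ implies $av \approx av'$ for every $a \in \Gamma$. When
$uv, uv' \in \hL$, let $b(u, v, v')$ be the number of blocks of level $j$ that meet the closed interval with endpoints
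$\val(uv)$ and $\val(uv')$. Then
\begin{equation}\label{eq:blocks}
  b(u, v, v') \leq |\val(uv) - \val(uv')| + 1 \leq |\Gamma|^j \, b(u, v, v').
\end{equation}

\begin{lemma}\label{lem:types}
  There is a morphism $\tau$ from $(\Gamma^2)^*$ to a finite monoid such that $\tau(v, v')$ determines the sets
  $\{u : uv \in \hL\}$ and $\{u : uv' \in \hL\}$ and the function $u \mapsto b(u, v, v')$. The relation $\approx$ is
  synchronous, and $b(u, v, v')$ is uniformly bounded over all $u$, $v$, $v'$ with $v \approx v'$.
\end{lemma}
\begin{proof}
  Take a deterministic automaton for $\hL$ and another for the triples of numbers whose third member lies weakly between
  the first two. Let $\tau(v, v')$ record the transformations induced by $v$ and $v'$ in the first automaton, and the set
  of transformations induced by the triples $(v, v', v'')$, $v'' \in \Gamma^{|v|}$, in the second. By
  Lemma~\ref{lem:growth}(i), the number $b(u, v, v')$ counts the words $u'' \in \Gamma^{|u|+c}$ such that
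  $(\#^c uv, \#^c uv', u''v'')$ is accepted for some $v''$. This proves the first claim. By \eqref{eq:blocks}, the value
  $\tau(v, v')$ then decides whether $v \approx v'$. The remaining claims follow because $\tau$ has finitely many values.
\end{proof}

Our goal is to bound the number of $\approx$-classes in $\Gamma^j$ independently of $j$. We first see what the failure
of such a bound would mean.

\begin{lemma}\label{lem:spread}
  Suppose that the number of $\approx$-classes in $\Gamma^j$ is unbounded. Then for every $R \geq 2$ there are $j$ and
  $\varepsilon > 0$ with the following property. For all large $k$, some block of level $j$ contains $R$ numbers in
  $[0, m_k]$ whose pairwise distances are at least $\varepsilon m_k$.
\end{lemma}
\begin{proof}
  There are finitely many sets of the form $\{u : uv \in \hL\}$. By Ramsey's theorem, some $\Gamma^j$ contains pairwise
  inequivalent words $v_1, \ldots, v_R$ that have the same such set $D$ and for which $\tau(v_i, v_{i'})$ is the same
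  for all $i < i'$. For $u \in D$, put $h_{i,i'}(u) = \val(uv_{i'}) - \val(uv_i)$. The function $h_{1,2}$ is unbounded,
  so by Lemma~\ref{lem:pump} it is unbounded on a sequence of words $u_n = xy^nz$.

  By Lemma~\ref{lem:small}(i), the numbers $|h_{i,i'}(u_n)|$, indexed by $|u_n|$, form synchronized sequences. By
  Lemma~\ref{lem:growth}(iv), there is $C$ such that each of these numbers is at most $C$ or at least $m_{|u_n|}/C$. The
  set $J$ of $n$ with $|h_{1,2}(u_n)| > C$ is infinite and ultimately periodic, and $|h_{1,2}(u_n)| \to \infty$ along
  $J$. By \eqref{eq:blocks} and Lemma~\ref{lem:types}, every $|h_{i,i'}(u_n)|$ with $i < i'$ tends to infinity along
  $J$. So all of them are at least $m_{|u_n|}/C$ for large $n \in J$.

  Given a large $k$, take the largest $n \in J$ with $|u_n| + j \leq k$. Then $k - |u_n|$ is bounded, and the numbers
  $\val(u_n v_i)$ are as required.
\end{proof}

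The idea of the next proof is that in any region where the order automaton behaves uniformly, Lemma~\ref{lem:spread}
makes the low digits decide comparisons, while the translations make the high digits decide them. These two conclusions
are incompatible.

\begin{proposition}\label{prp:index}
  The number of $\approx$-classes in $\Gamma^j$ is bounded independently of $j$.
\end{proposition}
\begin{proof}
  Suppose not. Fix a nonprincipal ultrafilter on $\N$. We consider sequences indexed by $l \in \N$. Limits are taken
  along the ultrafilter, and a statement about sequences, including equality, means that it holds for a set of indices
  in the ultrafilter. In particular, a sequence with finitely many values is regarded as a constant.

  A \emph{point} is a sequence of numbers $n_l \leq m_{2l}$. Its \emph{position} is $\lim n_l/m_{2l}$. Points are
  totally ordered, and the position is a nondecreasing map onto $[0, 1]$. Pad $\rep(n_l)$ to length $2l + c$ and cut it
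  before its last $l$ letters. The sequence $u$ of the left parts is the \emph{top} of the point, the sequence $v$ of
  the right parts is its \emph{bottom}, and we denote the point by $uv$. The numbers $\eta_r = \lim m_{2l-r}/m_{2l}$ are
  positive and tend to $0$ as $r \to \infty$. Let $I \subseteq (0,1)$ be any nonempty open interval.

  \medskip
  \noindent\emph{Claim 1. There are arbitrarily many points with a common top and with distinct positions in $I$.}

  Choose $r$ such that $\eta_r$ is less than the length of $I$. Finitely many intervals $I + i\eta_r$, $i \in \Z$, cover
  $[0, 1]$. By Lemma~\ref{lem:spread}, one of them contains the distinct positions of arbitrarily many points with a
  common top. Subtract $i m_{2l-r}$ from these points. The results are points with distinct positions in $I$.

  By Proposition~\ref{prp:translation} and Lemma~\ref{lem:small}(i), a deterministic automaton accepts the triples
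  $(1^k, a, a - i m_{k-r})$ whose two numbers lie in $[0, m_k]$. Run it with $k = 2l$ on two of our points and their
  images. If the two runs have the same state at the cut, then we may exchange the tops of the two images and still be
  accepted. As the image of a point is unique, these tops are equal. So the number of tops among the images is at most
  the number of states, and the claim follows by the pigeonhole principle.

  \medskip
  \noindent\emph{Claim 2. There are arbitrarily many points with a common bottom and with distinct positions in $I$.}

  Choose $r$ and $i$ with $i\eta_r \in I$. For large $s$, the points $i m_{2l-r} + m_{2l-s}$ have positions
  $i\eta_r + \eta_s$ in $I$, and infinitely many of these are distinct. By Proposition~\ref{prp:translation}, a
  deterministic automaton accepts the triples $(1^k, 1^{k'}, i m_{k-r} + m_{k'})$ with $k' \leq k$. For $k = 2l$ and
  $k' = 2l - s$, the last $l$ letters of the first two components do not depend on $s$. As before, the state at the cut
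  determines the bottom of the third component. Hence only finitely many bottoms occur, and the claim follows.

  \medskip
  Now fix a deterministic automaton for the relation $\leq$. Let $\sigma(u, u')$ be the state it reaches on a pair of
  tops, and let $\sigma^*(v, v')$ be the set of states from which it accepts a pair of bottoms. For points we have
  \begin{equation}\label{eq:order}
    uv \leq u'v' \iff \sigma(u, u') \in \sigma^*(v, v').
  \end{equation}
  Let $q$ bound the number of values of both $\sigma$ and $\sigma^*$. A \emph{rectangle} is a set
  $UV = \{uv : u \in U, v \in V\}$ that consists of points. Call a set of points \emph{thick} if its positions are dense
  in some nonempty open interval. If a finite union is thick, then one of its members is thick.

  Let $\bar{u}\bar{v}$ be the point $(m_{2l})$. A top $u$ and a bottom $v$ form a point exactly when
  $\sigma(u, \bar{u}) \in \sigma^*(v, \bar{v})$. So the set of all points is a finite union of rectangles, and thick
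  rectangles exist. Choose a thick rectangle $UV$ for which $|\sigma(U \times U)| + |\sigma^*(V \times V)|$ is least, and
  let its positions be dense in $I$.

  By Claim~1, there are points $u_0v_1, \ldots, u_0v_{q+2}$ with strictly increasing positions in $I$. For
  $1 \leq i \leq q+1$, the set of $uv \in UV$ with $u_0v_i < uv \leq u_0v_{i+1}$ is thick. By \eqref{eq:order}, it is
  the union over all states $\alpha$ of the rectangles $U_\alpha V_{\alpha,i}$, where
  \begin{equation*}
    U_\alpha = \{u \in U : \sigma(u, u_0) = \alpha\}, \qquad
    V_{\alpha,i} = \{v \in V : \alpha \in \sigma^*(v, v_{i+1}) \setminus \sigma^*(v, v_i)\}.
  \end{equation*}
  Hence there are $\alpha$ and $i < i'$ such that $U_\alpha V_{\alpha,i}$ and $U_\alpha V_{\alpha,i'}$ are both thick.
  Pick $v \in V_{\alpha,i}$ and $v' \in V_{\alpha,i'}$. Then $xv < x'v'$ for all $x, x' \in U_\alpha$. By minimality,
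  $\sigma(U_\alpha \times U_\alpha) = \sigma(U \times U)$. Thus \eqref{eq:order} gives
  \begin{equation}\label{eq:low}
    xv < x'v' \quad \text{for all } x, x' \in U.
  \end{equation}
  The same argument applies with tops and bottoms exchanged: use Claim~2, and partition $V$ by the values of $\sigma^*$.
  It yields $u, u' \in U$ such that
  \begin{equation}\label{eq:high}
    uy < u'y' \quad \text{for all } y, y' \in V.
  \end{equation}
  Now \eqref{eq:low} gives $u'v < uv'$ and \eqref{eq:high} gives $uv' < u'v$, a contradiction.
\end{proof}

\begin{proposition}\label{prp:radix}
  There is a radix ANS with property (L) that has the same recognizable relations as $\cS$.
\end{proposition}
\begin{proof}
  Let $K$ be a common value for the bounds in Lemma~\ref{lem:types} and Proposition~\ref{prp:index}. Order $\Gamma$
  arbitrarily. Let $C_j$ be the set of $n$ such that the last $j$ letters of the padded representation of $n$ form the
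  lexicographically least word of their $\approx$-class. We have $C_{j+1} \subseteq C_j$, because $v \approx v'$ implies
  $av \approx av'$. Each block of level $j$ contains at most $K$ elements of $C_j$. Moreover, for every $n$ there is
  $n^* \in C_j$ such that the interval between $n$ and $n^*$ meets at most $K$ blocks of level $j$: replace the last $j$
  letters by the least word of their class.

  An interval disjoint from $C_{j+1}$ meets at most $2K$ blocks of level $j+1$. Otherwise it contains numbers
  $n_1 < \dotsb < n_{2K+1}$ from different blocks, and $n_{K+1}^* \in C_{j+1}$ can lie on neither side of it. So such an
  interval contains at most $2K^2|\Gamma|$ elements of $C_j$.

  Put $D_j = \{0\} \cup \{n \in C_j : \|n\| \geq j\}$. Then $\N = D_0 \supseteq D_1 \supseteq \dotsb$. The numbers with
  $\|n\| < j$ lie in one block of level $j$, so $|C_j \setminus D_j| \leq K$. Therefore an interval disjoint from
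  $D_{j+1}$ contains boundedly many elements of $D_j$. Define
  \begin{equation*}
    \pi_j(n) = \max(D_j \cap [0, n]), \qquad d_j(n) = |D_j \cap (\pi_{j+1}(n), n]|.
  \end{equation*}
  The digits $d_j(n)$ are uniformly bounded, and $\pi_j(n) = d_j(n) = 0$ for $j > \|n\| + c$. Let $\rep'(n)$ be the word
  $\dotsm d_1(n) d_0(n)$ without its leading zeros. If $n < n'$ and $j$ is the largest index with
  $\pi_j(n) \neq \pi_j(n')$, then $d_j(n) < d_j(n')$ and all higher digits agree. Thus $\rep'$ is strictly increasing
  for the radix order.

  The relation $n \in D_j$ between $n$ and $1^j$ is synchronous by Lemma~\ref{lem:types}. By (F1), so is each of the
  finitely many relations $d_j(n) = d$, and hence so is the set of pairs $(\rep(n), \rep'(n))$. It follows that
  $\rep'(\N)$ is regular and that the radix ANS on this language has the same recognizable relations as $\cS$. By (F2),
  the lengths of $\rep(n)$ and $\rep'(n)$ differ by a bounded amount. So the new system is exponential, and it inherits
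  property (L).
\end{proof}

\section{Addability in the Radix Case}\label{sec:pisot}
Throughout this section, $\cS$ is a radix ANS with property (L). We prove that it is addable.

Let $\#$ be the least letter of $\Gamma$. Words of $\hL$ of equal length are then ordered lexicographically according
to their values, and $N_k = m_k + 1$ for large $k$. Take the trim minimal automaton of $\hL$, with initial state $q_0$
and partial transition function $\delta$. It satisfies $\delta(q_0, \#) = q_0$. Let $M$ be its adjacency matrix, $\bff$
the characteristic column vector of its final states, and $\be_q$ the unit row vector of a state $q$. Then
$N_k = \be_{q_0} M^k \bff$.

By trimness and Lemma~\ref{lem:small}(iii), the entries of $M^k$ are $\Oh(\beta^k)$. By (F3), the matrices
$M^{pk}/\beta^{pk}$ converge exponentially fast for some $p$. Pad all representations to lengths divisible by $p$, and
regard $p$ consecutive letters as one letter. This gives a radix ANS with the same recognizable relations, and it
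replaces $M$ by $M^p$ and $\beta$ by $\beta^p$. We do not use trimness again. So we may assume that
\begin{equation}\label{eq:limit}
  M^k = \beta^k \bigl(\Pi + \Oh(\lambda^k)\bigr) \quad \text{with } 1/\beta < \lambda < 1.
\end{equation}
Put $\bl = \Pi\bff$ and $\ell_q = \be_q \bl$. Then $N_k \sim \ell_{q_0}\beta^k$ and $\ell_{q_0} > 0$.

By \eqref{eq:limit}, the number $\beta$ is a simple root of the minimal polynomial $\chi \in \Z[X]$ of $M$, and
\begin{equation*}
  \Pi = R(M), \quad \text{where } R = \sum_i R_i X^i = \frac{\chi}{(X - \beta)\chi'(\beta)} \in \Q(\beta)[X].
\end{equation*}
For a conjugate $\mu$ of $\beta$, the superscript $(\mu)$ denotes the embedding of $\Q(\beta)$ that sends $\beta$ to
$\mu$. Thus $\bl^{(\mu)} = R^{(\mu)}(M)\bff$ and $M\bl^{(\mu)} = \mu\bl^{(\mu)}$.

For $u \in \Gamma^*$, let $\Phi(u)$ be the sum of the vectors $\be_{\delta(q_0, u')}$ over all words $u'$ of length
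$|u|$ that are lexicographically smaller than $u$. Undefined terms count as $0$, here and below. Then
\begin{equation}\label{eq:Phi}
  \Phi(ua) = \Phi(u)M + \varphi(\delta(q_0, u), a), \quad \text{where } \varphi(q, a) = \sum_{a' < a} \be_{\delta(q, a')}.
\end{equation}
In particular $\Phi(u\#) = \Phi(u)M$. We also have $\Phi(\#u) = \Phi(u)$. Define
\begin{equation*}
  F_i(u) = \Phi(u)M^i\bff, \qquad z_\mu(u) = \Phi(u)\bl^{(\mu)} = \sum_i R_i^{(\mu)} F_i(u).
\end{equation*}
As these do not depend on the padding, we also apply them to numbers via $\rep$. The value $F_i(u)$ counts the words of
$\hL$ of length $|u| + i$ that are smaller than $u\#^i$. Hence each $F_i$ is synchronized, and $F_0 = \val$ on $\hL$. If
$u = a_{k-1} \dotsm a_0$ and $s_j$ is the state just before $a_j$ is read, then \eqref{eq:Phi} gives
\begin{equation}\label{eq:z}
  z_\mu(u) = \sum_{j < k} \mu^j \varphi(s_j, a_j)\bl^{(\mu)}.
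\end{equation}

Given a word $w$, let $\varphi_s$ be the vector added in \eqref{eq:Phi} at its $s$th letter from the left, and put
$\psi = \sum_{s=1}^{|w|} \beta^{-s}\varphi_s\Pi$. Then $\psi = \Oh(1)$ and $\psi M = \beta\psi$. A prefix $u$ of $w$ has
$\Phi(u) = \sum_{s=1}^{|u|} \varphi_s M^{|u|-s}$. Since $\beta\lambda > 1$, we get from \eqref{eq:limit} that
\begin{equation}\label{eq:psi}
  \Phi(u) = \beta^{|u|}\bigl(\psi + \Oh(\lambda^{|u|})\bigr) \quad \text{for all prefixes $u$ of $w$},
\end{equation}
with constants independent of $w$. In particular, for each fixed $i$,
\begin{equation}\label{eq:shift}
  F_i(u) = \beta^i F_0(u) + o(\beta^{|u|}) \quad \text{as } |u| \to \infty.
\end{equation}

\begin{lemma}\label{lem:sum}
  Let $\mu$ be a conjugate of $\beta$ with $|\mu| \geq 1$, and put $Z(n) = \sum_{a < n} z_\mu(a)$. Then
  $Z(n) = \Oh(|\beta\mu|^k)$ uniformly for $n < N_k$.
\end{lemma}
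\begin{proof}
  Let $w$ be the representation of $n$ padded to length $k$, and take $\psi$ as in \eqref{eq:psi}. Fix a transition
  $(q, a)$ and $j < k$. Let $A_j(q, a)$ count the words $w' \in \hL \cap \Gamma^k$ smaller than $w$ whose run uses this
  transition with $j$ letters remaining after it. Let $u$ be the prefix of $w$ of length $k - j - 1$. The words $w'$
  that begin with $u$ contribute $\Oh(\beta^j)$, and the others contribute $\Phi(u)_q \cdot \be_{\delta(q,a)} M^j \bff$.
  By \eqref{eq:limit} and \eqref{eq:psi},
  \begin{equation*}
    A_j(q, a) = \beta^{k-1}\bigl(\psi_q \ell_{\delta(q,a)} + \Oh(\lambda^j + \lambda^{k-j})\bigr).
  \end{equation*}
  The main term does not depend on $j$. Summing \eqref{eq:z} over all $w'$, we obtain
  \begin{equation*}
    |Z(n)| = \Oh\Bigl(\beta^k \Bigl|\sum_{j<k} \mu^j\Bigr| + \beta^k \sum_{j<k} |\mu|^j (\lambda^j + \lambda^{k-j})\Bigr).
  \end{equation*}
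  This is $\Oh(|\beta\mu|^k)$ because $\mu \neq 1$.
\end{proof}

\begin{lemma}\label{lem:pisot}
  Every conjugate $\mu \neq \beta$ of $\beta$ satisfies $|\mu| < 1$.
\end{lemma}
\begin{proof}
  Suppose that $\mu \neq \beta$ and $|\mu| \geq 1$. Then $\beta$ is irrational. Fix $n \geq 1$, and put
  $n' = \lfloor n\beta \rfloor$ and $t_k = nN_{k+1} - n'N_k$. We have $t_k \sim (n\beta - n')N_k$, so $0 < t_k < N_k$
  for all $k$ beyond some $k_0$. For these $k$, the sequence $(t_k)$ is synchronized by Lemma~\ref{lem:small}(i).

  For $w \in \hL$ of length $k \geq k_0$ and value $a$, define
  \begin{equation*}
    h_i(w) = F_i(a + t_k) - F_i(a) - t_{k+i}.
  \end{equation*}
  By Proposition~\ref{prp:translation}, the three terms are synchronized functions of $w$. By \eqref{eq:shift}, we have
  $h_i(w) = o(\beta^k)$. Hence each $h_i$ is bounded by Lemma~\ref{lem:small}(ii), and its level sets are regular by
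  Lemma~\ref{lem:pump}. Next,
  \begin{equation*}
    \sum_i R_i^{(\mu)} t_{k+i} = \be_{q_0} M^k (nM - n')\bl^{(\mu)} = \mu^k (n\mu - n')\ell_{q_0}^{(\mu)}.
  \end{equation*}
  Multiply the definition of $h_i$ by $R_i^{(\mu)}$, and sum over $i$ and over all $w \in \hL \cap \Gamma^k$. This gives
  \begin{equation*}
    Z(N_k + t_k) - Z(t_k) - Z(N_k) = N_k \mu^k (n\mu - n')\ell_{q_0}^{(\mu)} + \sum_i R_i^{(\mu)} \sum_w h_i(w).
  \end{equation*}

  Divide this identity by $(\beta\mu)^k$. There is $r$, independent of $n$, such that $2N_k \leq N_{k+r}$ for large $k$.
  So by Lemma~\ref{lem:sum}, the left side is eventually bounded by a constant $C$ independent of $n$. The first term on
  the right converges to $\ell_{q_0}\ell_{q_0}^{(\mu)}(n\mu - n')$. The sums $\sum_w h_i(w)$ are linear combinations of
  counting functions of regular subsets of $\hL$. By (F3), the second term is therefore $\mu^{-k}$ times a periodic
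  sequence, up to $o(1)$. Its Cesàro means tend to $0$, because $|\mu| \geq 1$ and a conjugate of $\beta > 1$ is not a
  root of unity. Taking Cesàro means, we conclude that
  \begin{equation*}
    \bigl|\ell_{q_0}\ell_{q_0}^{(\mu)}\bigr| \cdot |n\mu - n'| \leq C.
  \end{equation*}
  The first factor is nonzero, and $|n\mu - n'| \geq n|\mu - \beta| - 1$. For large $n$, this is a contradiction.
\end{proof}

\begin{proposition}\label{prp:addable}
  The ANS $\cS$ is addable.
\end{proposition}
\begin{proof}
  Let $P = \sum_i P_i X^i \in \Z[X]$ be the minimal polynomial of $\beta$, and put
  \begin{equation*}
    G(u) = \Phi(u)P(M)\bff = \sum_i P_i F_i(u).
  \end{equation*}
  By \eqref{eq:shift}, we have $G(u) = o(\beta^{|u|})$. So $G$ is bounded by Lemma~\ref{lem:small}(ii).

  The polynomial $R^{(\mu)}$ equals $1$ at $\mu$ and vanishes at the other conjugates of $\beta$. Hence
  $1 - \sum_\mu R^{(\mu)} = BP$ for some polynomial $B = \sum_i B_i X^i$, where $\mu$ runs over all conjugates. It
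  follows that
  \begin{equation*}
    F_0(u) = \sum_\mu z_\mu(u) + \sum_i B_i G(u\#^i).
  \end{equation*}
  For $\mu \neq \beta$, the function $z_\mu$ is bounded by \eqref{eq:z} and Lemma~\ref{lem:pisot}. Thus
  $F_0(u) = z_\beta(u) + \Oh(1)$. Applying this to $u\#^j$, we get
  \begin{equation}\label{eq:balanced}
    F_j(u) = \beta^j z_\beta(u) + \Oh(1) \quad \text{uniformly in $u$ and $j$}.
  \end{equation}

  Consider the language of triples $(w_1, w_2, w_3)$ of words of $\hL$ of equal length with
  $\val(w_1) + \val(w_2) = \val(w_3)$. We show that it has finitely many left quotients. If $uv \in \hL$ and $|v| = j$,
  then $\val(uv) - F_j(u)$ counts the words of length $j$ that are smaller than $v$ and accepted from $\delta(q_0, u)$.
  Therefore the quotient by $(u_1, u_2, u_3)$ is determined by the three states $\delta(q_0, u_i)$ and the integer
  sequence
  \begin{equation*}
    \theta_j = F_j(u_1) + F_j(u_2) - F_j(u_3), \qquad j \in \N.
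  \end{equation*}
  By \eqref{eq:balanced}, we have $\theta_j = \beta^j\zeta + \Oh(1)$ for a real number $\zeta$. If the quotient contains
  a triple of length $j$, then $\theta_j = \Oh(\beta^j)$ for this $j$, so $\zeta = \Oh(1)$. All these constants are
  independent of $u_1$, $u_2$, $u_3$, and $j$. Consequently the first $\deg\chi$ terms of $(\theta_j)$ take finitely many
  values over all nonempty quotients. They determine the whole sequence, since $\chi(M) = 0$. The language is thus
  regular.
\end{proof}

\section{Numeration Systems with Codable Winning Shifts}
We can now state and prove the main result.

\begin{theorem}\label{thm:main}
  Let $\cS$ be a comparable ANS. The following are equivalent.
  \begin{enumerate}[(i)]
    \item $W(X)$ is $\cS$-codable for every subshift $X$ generated by an $\cS$-automatic word.
    \item $W(X)$ is weakly $\cS$-codable for every subshift $X$ generated by an $\cS$-automatic word.
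    \item $P_{11}(W(X))$ is $\cS$-recognizable for every subshift $X$ generated by a binary $\cS$-automatic word.
    \item $\cS$ is addable or slender.
  \end{enumerate}
  If $\cS$ is exponential and not addable, then (iii) fails for a word $\bx$ such that $\rho_{\bx}(n) \leq 2n$ for all
  $n \geq 1$ and $W(X)$ has coding dimension $2$.
\end{theorem}
\begin{proof}
  Clearly (i) implies (ii) and (ii) implies (iii). By Theorem~\ref{thm:linear} and Proposition~\ref{prp:slender}, (iv)
  implies (i). By Propositions~\ref{prp:radix} and~\ref{prp:addable}, every ANS with property (L) is addable.

  Assume (iii). If $\cS$ is not exponential, then it is slender by Proposition~\ref{prp:polynomial}. If it is
  exponential, then it has property (L), so it is addable. This proves (iv). Finally, if $\cS$ is exponential and not
  addable, then $\cP_E$ is not recognizable for some recognizable lacunary set $E$. By Lemma~\ref{lem:lacunary}, the
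  characteristic word of $E$ is as claimed.
\end{proof}

Peltomäki and Salo observe after \cite[Cor.~6.3]{PS} that their method does not extend from Pisot to Parry numeration
systems, as the latter need not be addable \cite[Ex.~3]{Frougny97}. A Parry system is an exponential radix ANS, so the
statement itself does not extend.

\begin{corollary}
  Every Parry numeration system $\cS$ that is not addable has a binary $\cS$-automatic word whose winning shift is not
  weakly $\cS$-codable.
\end{corollary}

After \cite[Problem~10.2]{PS}, the Dumont-Thomas numeration system of a substitution is mentioned as a candidate for
describing the winning shift of its fixed point. This fails in general.

\begin{example}\label{ex:DT}
  The substitution $a \mapsto ab$, $b \mapsto bc$, $c \mapsto c$ has the fixed point
  $a \cdot b \cdot bc \cdot bcc \dotsm$. Its Dumont-Thomas system is the radix ANS on
  $\{\varepsilon\} \cup 10^* \cup 10^*10^*$, which is not exponential. The letter $a$ occurs only once, so deleting it
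  does not change the right special factors. After renaming $b$ as $1$ and $c$ as $0$, what remains is the
  characteristic word of $E = \{0, 1, 3, 6, \ldots\}$. Hence $P_{11}$ of the winning shift equals $\cP_E$, which is not
  recognizable by Proposition~\ref{prp:polynomial}.
\end{example}

We close by showing that comparability cannot be weakened to regularity in Theorem~\ref{thm:main}.

\begin{proposition}
  There is an ANS $\cS$ with language $\{0, 1\}^*$ that is not comparable, hence not addable, and in which every
  automatic word has an $\cS$-codable winning shift. Some $\cS$-automatic word is not ultimately periodic.
\end{proposition}
\begin{proof}
  Let $\mathbf{s}$ be a Sturmian word. It is uniformly recurrent and not ultimately periodic, and
  $\rho_{\mathbf{s}}(n) = n + 1$ \cite[Ch.~2]{Lothaire}. Let $\mathcal{B}$ be the Boolean algebra of subsets of $\N$
  generated by the finite sets and by the sets of occurrences of the factors of $\mathbf{s}$. Let $\mathcal{R}$ be the
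  algebra of regular subsets of $\{0,1\}^*$. Both algebras are countable and contain all finite sets. In both, every
  infinite member splits into two infinite members: use the pumping lemma for $\mathcal{R}$, and recurrence and
  aperiodicity for $\mathcal{B}$. So if two members of the two algebras have equal cardinality, then any splitting of one
  in two can be matched, with equal cardinalities, in the other. A back-and-forth construction now gives an isomorphism
  $\mathcal{R} \to \mathcal{B}$ that preserves cardinalities. It is induced by a bijection $\{0,1\}^* \to \N$, which we
  take as $\val$.

  The $\cS$-recognizable subsets of $\N$ are the members of $\mathcal{B}$. In particular, $\mathbf{s}$ is
  $\cS$-automatic. The infinite members of $\mathcal{B}$ have bounded gaps, whereas $\{m_k : k \in \N\}$ does not, since
  $m_k \geq 2^{k+1} - 2$. So this set is not recognizable, and $\cS$ is not comparable.

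  Let $\bx$ be $\cS$-automatic. There is $C$ such that, for $n \geq C$, the letter $\bx[n]$ is a function of
  $\mathbf{s}[n] \dotsm \mathbf{s}[n+C]$. Hence $\rho_{\bx}(n) \leq n + \Oh(1)$, and
  $\rho_{\bx}(n+1) - \rho_{\bx}(n)$ is eventually $0$ or eventually $1$. In the first case, the winning shift is a finite
  set of words of finite sum. In the second case, $\bx$ has exactly one right special factor of each large length $b$,
  and it has exactly two extensions. Then $0^b10^\omega$ is the only word of the winning shift with a nonzero letter at
  position $b$. So the winning shift is the union of $0^*10^\omega$ and a finite set of words of finite sum. In both
  cases it is $\cS$-codable.
\end{proof}

\section{Open Problems}
Theorem~\ref{thm:main} concerns all automatic words of a system at once. A single word may still have a codable winning
shift in a system that is not addable.

\begin{question}
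  Given a radix ANS $\cS$ and an $\cS$-automatic word, is it decidable whether its winning shift is $\cS$-codable?
\end{question}

The request of \cite[Problem~10.2]{PS} for an effective finite description in the case of a general substitution also
remains open. Example~\ref{ex:DT} only rules out Dumont-Thomas recognizability as the answer. Finally, our
counterexamples contain arbitrarily long runs of zeros, which suggests the following question.

\begin{question}
  Let $\cS$ be the Dumont-Thomas system of a primitive substitution, and suppose that $\cS$ is not addable. Must some
  uniformly recurrent $\cS$-automatic word have a winning shift that is not $\cS$-codable?
\end{question}

\end{document}
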